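\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\dr}{d_{\mathbf{R}}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\sgn}{sgn}

\title{The index of a polynomial gradient,\\ computed on two lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Durfee proved that the gradient of a real polynomial $f(x,y)$ of degree $d$
with isolated critical points has index $i\le\max\{1,d-3\}$ around a large
circle. We give a short elementary proof. The index is the average of two
signed counts on distant vertical lines, and if either count exceeded the
bound, one coefficient of $f$ would be a polynomial that is negative and
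increasing near $+\infty$. The same counts give Durfee's second bound, in
terms of the real linear factors of the leading form of $f$. We also exhibit
polynomials of arbitrarily large degree with $i>d-4\sqrt d$.
\end{abstract}

\section{Introduction}

Let $f(x,y)$ be a real polynomial of degree $d$ whose critical points in
$\R^2$ are isolated, and hence finite in number. Write $i$ for the winding
number of $\grad f$ along a counterclockwise circle surrounding all of them.
Each nondegenerate local extremum contributes $+1$ to $i$, and each
nondegenerate saddle contributes $-1$.

How large can $i$ be? Bezout's theorem gives $|i|\le d-1$ \cite{REU}, and a
product of $d$ general linear functions has $i=1-d$. The other end of this
range is more delicate. The main purpose of this paper is to give a simple
proof of the following result of Durfee \cite[Theorem 7.11]{Durfee}.

\medskip
\noindent{\bf Theorem \ref{max-theorem}.}
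{\em Every real polynomial $f(x,y)$ of degree $d$ with isolated critical
points satisfies
$$i\le\max\{1,d-3\}.$$
Moreover, $i\le d-3$ as soon as $d\ge3$.}
\medskip

Let $\dr$ be the number of real linear factors, counted with multiplicity, of
the leading form of $f$. We also reprove the other main result of that paper
\cite[Theorem 7.8]{Durfee}. Neither proof depends on the other theorem.

\medskip
\noindent{\bf Theorem \ref{dr-theorem}.}
{\em Let $f(x,y)$ be a real polynomial with isolated critical points. If $f$
has a noncompact level set, then
$$|i|\le\dr-1.$$
If it has none, then $i=1$.}
\medskip

The idea is to replace the circle by a tall rectangle. In suitable coordinates
$$f=y^d+a(x)y^{d-2}+\cdots ,$$
and the gradient is never horizontal on the top or bottom of the rectangle. So
$i$ is the average of two signed counts of zeros of $f_y$, one for each
vertical side. By parity, a count larger than $d-3$ must equal $d-1$. Suppose
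this happens on the right side $x=R$. Then all the zeros of $f_y$ are real and
simple, which forces $a(R)<0$, and all the residues of $f_x/f_y$ are positive,
which forces $a'(R)>0$. No polynomial $a$ does both for large $R$.

Section 2 contains examples and is not needed for the proofs. The formula for
$i$ is in Section 3, and the bounds are in Section 4. The complete proof of
Theorem \ref{max-theorem} consists of Section 3, Lemma \ref{key-lemma} and the
few lines that follow that lemma.

Durfee's proof distributes $i$ among the points at infinity, using the curve
along which level sets of $f$ are tangent to circles. It estimates the pieces
by a resolution of $f$ and by intersection numbers, and ends with a case
analysis when the level sets have a single point at infinity. Monsalve and
Tib\u ar \cite[\S5.2]{MT} revisited and completed that proof with the help of
clusters of Milnor arcs. They also obtained $i\le0$ for cubics with one point
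at infinity, and finer bounds involving further invariants of $f$, which we do
not treat. S\c{e}kalski \cite{Sekalski} expressed $i$ through the branches at
infinity of the level curves. The argument below needs no resolution, no
analysis of branches and no distinction between points at infinity.

Its ingredients are classical. Our signed count is the Cauchy index of
$f_x/f_y$, and computing a winding number from Cauchy indices on the sides of
a rectangle goes back to Cauchy and Sturm; see \cite{Eisermann}. The resulting
formula is the analogue, for vertical lines, of Durfee's count of tangencies
with circles \cite[Proposition 3.3]{Durfee}. The curve $f_y=0$ was used to
study real polynomials at infinity in \cite{CP}. That a maximal Cauchy index
means positive residues is a standard fact about interlacing polynomials. The
step that we have not found in earlier work is the comparison of $a$ with $a'$
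in Lemma \ref{key-lemma}.

Throughout, $f_d$ is the homogeneous part of $f$ of degree $d$, and $f_x$,
$f_y$, $f_{yy}$ are partial derivatives. Since its critical points are
isolated, $f$ is not constant. By homotopy invariance, $i$ may be computed on
any counterclockwise simple closed curve surrounding the critical points.

\section{Polynomials with large index}

\begin{example}\label{quintic}
The polynomials $x^2+y^2$, $x+y^3$ and $x^2+y^4$ have $i=1$, $0$ and $1$. The
quintic $y^5+x^2y^3-y$ of \cite{REU} has two critical points
$(0,\pm5^{-1/4})$, both nondegenerate extrema, so it has $i=2$. Thus Theorem
\ref{max-theorem} is sharp for $2\le d\le5$.
\end{example}

The family in \cite[Example 2.5]{Durfee} has $i$ close to $d/3$, and Durfee
points out the gap between this and his bound. The next example shows that the
bound is asymptotically correct. We have not seen this family elsewhere,
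although the device of sending saddles to infinity by a substitution can
already be recognized in \cite[Examples 2.1 and 2.6]{Durfee}.

\begin{example}\label{large-index}
Let $p$ be a real polynomial of degree $n\ge2$ with $n$ distinct nonzero real
roots, and let
$$f(x,y)=p(y)\,p\bigl(x\,p(y)\bigr),\qquad d=n^2+2n.$$
Where $p(y)=0$ we have $f_y=p'(y)p(0)\ne0$, so there is no critical point.
Where $p(y)\ne0$ we may use $u=xp(y)$ and $y$ as coordinates, and then
$f=p(u)p(y)$. Since $p$ and $p'$ have no common zero, the critical points are
the $(n-1)^2$ solutions of $p'(u)=p'(y)=0$.

At each of them the Hessian determinant in these coordinates is
$(pp'')(u)\cdot(pp'')(y)$. This is positive, because at a zero $t$ of $p'$
$$\frac{p''(t)}{p(t)}=\Bigl(\frac{p'}{p}\Bigr)'(t)
=-\sum_{p(r)=0}\frac1{(t-r)^2}<0 .$$
So all the critical points are nondegenerate extrema, and
$$i=(n-1)^2=d-4n+1>d-4\sqrt d .$$
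In particular, no bound $i\le\lambda d+C$ with $\lambda<1$ holds in general.
\end{example}

\section{A formula for $i$ from two vertical lines}

We first choose coordinates. Rotate the plane so that $f_d(0,1)\ne0$, and
divide $f$ by this number. Now $f=y^d+b(x)y^{d-1}+\cdots$ with $\deg b\le1$,
and the affine substitution $y\mapsto y-b(x)/d$ removes the second term. These
operations preserve $d$ and $\dr$. They also preserve $i$, since they move the
plane by an orientation-preserving affine map and multiply the gradient by a
constant matrix of positive determinant. We may therefore assume that
\begin{equation}\label{normal}
f(x,y)=y^d+a(x)\,y^{d-2}+(\text{terms of lower degree in }y)
\end{equation}
for some polynomial $a(x)$. (For $d=1$ this means $f=y$.)

\begin{definition}
Suppose that the line $x=R$ contains no critical point of $f$. Let
$y_1<\dots<y_k$ be the points at which $f_y(R,y)$ changes sign as $y$
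increases. Put $\epsilon_j=+1$ if the change at $y_j$ is from negative to
positive, and $\epsilon_j=-1$ otherwise. Set
$$s(R)=\sum_{j=1}^k\epsilon_j\,\sgn f_x(R,y_j).$$
\end{definition}

Every term of this sum is $\pm1$. Since $f_y(R,y)$ has degree $d-1$ in $y$, we
have $k\le d-1$ and $k\equiv d-1 \pmod 2$. Hence
\begin{equation}\label{parity}
|s(R)|\le d-1\qquad\text{and}\qquad s(R)\equiv d-1\pmod 2 .
\end{equation}

The mirror image $f^*(x,y)=f(-x,y)$ also has isolated critical points and the
form (\ref{normal}), with the same $d$ and $\dr$. Let $s^*$ be the count
belonging to $f^*$, so that $s^*(R)=-s(-R)$.

\begin{proposition}\label{formula}
If $R>0$ and all the critical points of $f$ lie in the strip $|x|<R$, then
$$i=\tfrac12\bigl(s(R)+s^*(R)\bigr).$$
\end{proposition}

\begin{proof}
The leading coefficient of $f_y$ as a polynomial in $y$ is the constant $d$.
So there is a $T$ such that $f_y\ne0$ whenever $|x|\le R$ and $|y|\ge T$. Go
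once counterclockwise around the rectangle $|x|\le R$, $|y|\le T$, starting at
a corner, and follow a continuous argument $\theta$ of $\grad f$. It increases
by $2\pi i$. Thus $2i$ is the number of times $\theta$ crosses a multiple of
$\pi$, where upward crossings count $+1$ and downward crossings count $-1$.

The crossings are the sign changes of $f_y$, so they all lie on the vertical
sides. A crossing is upward exactly when $\tan\theta=f_y/f_x$ passes from
negative to positive. The right side is traversed with $y$ increasing, so it
contributes $s(R)$. The left side is traversed with $y$ decreasing, so it
contributes $-s(-R)=s^*(R)$.
\end{proof}

For instance, for the quintic of Example \ref{quintic}, the polynomial
$f_y=5y^4+3R^2y^2-1$ has two real zeros $y_1<0<y_2$, with $\epsilon_1=-1$ and
$\epsilon_2=+1$. As $f_x=2Ry^3$ and $f^*=f$, we get $s(R)=s^*(R)=2$ and $i=2$.

\section{Bounds on $i$}

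By Proposition \ref{formula}, a bound on $i$ follows from the same bound on
$s(R)$ for large $R$, applied to both $f$ and $f^*$. We begin with the bound
in terms of $d$.

\begin{lemma}\label{key-lemma}
Let $f$ have the form (\ref{normal}), with $d\ge3$. If $s(R)>d-3$, then
$$a(R)<0<a'(R).$$
\end{lemma}

\begin{proof}
By (\ref{parity}), $s(R)=d-1$. So $k=d-1$ and every term of $s(R)$ is $+1$. In
other words, $f_y(R,y)$ has $d-1$ simple real zeros $y_j$, and, since
$\epsilon_j=\sgn f_{yy}(R,y_j)$, the numbers
$$r_j=\frac{f_x(R,y_j)}{f_{yy}(R,y_j)}$$
are all positive. From (\ref{normal}),
$$f_y(R,y)=d\,y^{d-1}+(d-2)\,a(R)\,y^{d-3}+\cdots,\qquad
f_x(R,y)=a'(R)\,y^{d-2}+\cdots .$$
The first expression gives $\sum y_j=0$ and
$\sum_{j<m}y_jy_m=(d-2)a(R)/d$. There are at least two distinct $y_j$, so
$$0<\sum y_j^2=-\frac{2(d-2)}{d}\,a(R).$$
Next, $f_x$ has smaller degree in $y$ than $f_y$, so partial fractions give
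$$\frac{f_x(R,y)}{f_y(R,y)}=\sum\frac{r_j}{y-y_j}.$$
Multiplying by $y$ and letting $y\to\infty$, we find $a'(R)/d=\sum r_j>0$.
\end{proof}

\begin{theorem}\label{max-theorem}
Every real polynomial $f(x,y)$ of degree $d$ with isolated critical points
satisfies
$$i\le\max\{1,d-3\}.$$
Moreover, $i\le d-3$ as soon as $d\ge3$.
\end{theorem}

\begin{proof}
Put $f$ in the form (\ref{normal}). If $d\le2$, then $i\le1$ by (\ref{parity})
and Proposition \ref{formula}. Let $d\ge3$. The polynomial $aa'$ is zero or
has positive leading coefficient, so $a(R)a'(R)\ge0$ for large $R$. By Lemma
\ref{key-lemma}, $s(R)\le d-3$ for large $R$. The same holds for $s^*(R)$, and
Proposition \ref{formula} gives $i\le d-3$.
\end{proof}

We turn to the bound in terms of $\dr$. Here the point is that, away from the
real zeros of $f_d$, the terms of $s(R)$ telescope.

\begin{lemma}\label{dr-lemma}
Let $f$ have isolated critical points and the form (\ref{normal}). If
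$\dr\ge1$, then $|s(R)|\le\dr-1$ for large $R$.
\end{lemma}

\begin{proof}
The polynomial $\phi(t)=f_d(1,t)$ is monic of degree $d$. Let $t_1<\dots<t_l$
be its real zeros and $m_1,\dots,m_l$ their multiplicities, so that $l\ge1$
and $\sum m_\nu=\dr$. Parametrize the line $x=R$ by $y=Rt$, and put
$$u_R(t)=R^{1-d}f_y(R,Rt),\qquad v_R(t)=R^{1-d}f_x(R,Rt).$$
As $R\to\infty$, we have $u_R\to\phi'$ and, by Euler's identity,
$v_R\to d\phi-t\phi'$, coefficient by coefficient. Since $u_R$ and $\phi'$
have the same leading term, the complex zeros of $u_R$ converge to those of
$\phi'$, with multiplicities.

Choose disjoint intervals $I_\nu=[t_\nu-\delta,t_\nu+\delta]$ such that
$\phi'$ does not vanish on $I_\nu\setminus\{t_\nu\}$. For large $R$, the
polynomial $u_R$ has at most $m_\nu-1$ zeros in $I_\nu$, and it has the sign
of $\phi'$ at the endpoints. Together these intervals therefore contribute at
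most $\dr-l$ to $s(R)$ in absolute value.

Let $J=(\alpha,\beta)$ be a component of $\R\setminus\bigcup I_\nu$, and let
$\sigma$ be the sign of $\phi$ on $J$. For large $R$, each zero of $u_R$ in
$J$ is close to a zero of $\phi'$ in $J$, where $d\phi-t\phi'=d\phi$. So $v_R$
has sign $\sigma$ at all these zeros. As the $\epsilon_j$ alternate, the
contribution of $J$ to $s(R)$ is
$$\frac\sigma2\bigl(\sgn u_R(\beta)-\sgn u_R(\alpha)\bigr)
=\frac12\bigl(\sgn(\phi\phi')(\beta)-\sgn(\phi\phi')(\alpha)\bigr),$$
with signs at $\pm\infty$ read as limits. Now $\phi\phi'$ is negative at
$-\infty$ and at each $t_\nu-\delta$, and positive at each $t_\nu+\delta$ and
at $+\infty$. So the two unbounded components contribute $0$, and each of the
$l-1$ bounded ones contributes $-1$. Hence
$|s(R)|\le(\dr-l)+(l-1)=\dr-1$.
\end{proof}

\begin{theorem}\label{dr-theorem}
Let $f(x,y)$ be a real polynomial with isolated critical points. If $f$ has a
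noncompact level set, then
$$|i|\le\dr-1.$$
If it has none, then $i=1$.
\end{theorem}

\begin{proof}
Suppose that some level set is not compact. Then $\dr\ge1$, since otherwise
$f_d$ would have no zero on the unit circle and $|f|$ would tend to infinity
with $x^2+y^2$. Put $f$ in the form (\ref{normal}), apply Lemma \ref{dr-lemma}
to $f$ and $f^*$, and use Proposition \ref{formula}.

Now suppose that every level set is compact, and let $D$ be a closed disk
containing the critical points. Being unbounded, $f$ takes a value $A$ with
$|A|>\max_D|f|$. A component $K$ of the level set $f=A$ is a smooth simple
closed curve disjoint from $D$. As $f$ is constant on $K$, it has a critical
point inside $K$, and so $K$ surrounds all of $D$. Along $K$ the gradient is
nonzero and normal to $K$. By the theorem of turning tangents, its winding
number is $1$.
\end{proof}

\end{document}
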